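\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assu}[theorem]{Assumption}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
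\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Interpolation for arbitrary Dirichlet parts]{Interpolation and elliptic regularity for mixed boundary conditions with an arbitrary Dirichlet part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B70, 46E35, 35J25, 35B65}
\keywords{mixed boundary conditions, interpolation, Hausdorff content, Hardy's inequality, elliptic regularity, analytic semigroups}

\begin{abstract}
We determine when the Sobolev spaces $W^{1,p}_D(\Omega)$ interpolate with respect to $p$. The Dirichlet part $D$ is any closed set. We assume only that the functions can be extended, which is always true for $W^{1,p}_0(\Omega)$. Interpolation holds on an open interval of exponents if and only if the interval contains no critical exponent, a notion defined through Hausdorff contents. Gr\"oger's $W^{1,p}$-regularity theorem holds if and only if $2$ is not critical.
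\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the pair of identities
\begin{align}
 \bigl(W^{1,p_0}_D(\Omega),W^{1,p_1}_D(\Omega)\bigr)_{\theta,p}&=W^{1,p}_D(\Omega),\tag{R}\label{R}\\
 \bigl[W^{1,p_0}_D(\Omega),W^{1,p_1}_D(\Omega)\bigr]_{\theta}&=W^{1,p}_D(\Omega),\tag{C}\label{C}
\end{align}
where $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$, for Sobolev functions on an open set $\Omega\subset\R^d$ which vanish on a closed set $D$. We find the exact condition on $D$ under which they hold throughout an interval of exponents. We then decide for which $D$ the operators $-\nabla\cdot\mu\nabla+1$ are isomorphisms from $W^{1,p}_D(\Omega)$ onto $W^{-1,p}_D(\Omega)$ for $p$ near $2$.

This isomorphism property goes back to Meyers \cite{Mey} and, for mixed boundary conditions, to Gr\"oger \cite{Gro}. Interpolation in Gr\"oger's setting was treated in \cite{GGKR}. Haller-Dintelmann, Jonsson, Knees and Rehberg \cite[Thm.~3.3]{HJKR} proved \eqref{R} and \eqref{C} on bounded domains under two hypotheses: $D$ is a $(d-1)$-set, and one linear operator extends $W^{1,p}_D(\Omega)$ into $W^{1,p}_D(\R^d)$ for all $p$. From this they obtained Gr\"oger's theorem in the same generality. Related results and generalizations, which include unbounded sets and fractional smoothness, are in \cite{BMMM,ABHR,BE,Bec}. There, too, $D$ is a $(d-1)$-set for the purposes of interpolation.

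For the elliptic estimate alone, a uniform lower bound on the capacity density of the Dirichlet part is known to suffice. See Kilpel\"ainen and Koskela \cite{KK} for the Dirichlet problem, and Alkhutov, Chechkin and Maz'ya \cite{ACM} and Balci and Lee \cite{BaL} for the mixed problem. This condition is not necessary either, and neither is Hardy's inequality (Example~\ref{x-grid}). On the other hand, some condition is needed even if $\Omega$ is a cube and $D$ is the closure of a relatively open part of one face (Example~\ref{x-cube}).

We make no assumption on $D$. Of the extension hypothesis we keep only that each function in $W^{1,p}_D(\Omega)$ has some extension in $W^{1,p}(\R^d)$. For pure Dirichlet conditions our results therefore apply to every open set. To $(\Omega,D)$ we attach a closed set of \emph{critical exponents} in $]1,d]$. Roughly, $p$ is not critical if there are dimensions $l_0<d-p<l_1$ with this property: in every cube where $D$ has substantial $l_0$-dimensional content, it has substantial $l_1$-dimensional content as well. We prove the following.
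\begin{itemize}
\item Each of \eqref{R} and \eqref{C} holds throughout an open interval if and only if the interval contains no critical exponent (Theorem~\ref{t-main}).
\item For a single choice of $p_0<p<p_1$, \eqref{R} holds if and only if every weighted Hardy inequality passes from the exponent $p_1$ to the exponent $p$. If $p_1>d$, both identities are equivalent to the classical Hardy inequality with exponent $p$ (Theorem~\ref{t-hardy}).
\item Under the extension hypothesis of \cite{HJKR}, the interpolation theorem of that paper holds precisely if $D$ satisfies a lower content bound, as seen from $\Omega$, in every dimension $l<d-1$ (Corollary~\ref{c-all}).
\item Gr\"oger's theorem holds if and only if $2$ is not critical. In that case the operators generate analytic semigroups on $W^{-1,p}_D(\Omega)$ for $p$ near $2$ (Theorems~\ref{t-ell} and~\ref{t-par}).
\end{itemize}
The extension hypothesis cannot be dropped, see Example~\ref{x-rooms}.

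No trace theorem is available in this generality. Instead we majorize a given function by a sum of bumps which vanish on $D$, and combine this with Lipschitz truncation \cite{AF}. The use of Hardy's inequality to keep the boundary condition in such a decomposition is due to \cite{ABHR}. Necessity rests on the power series behind Sneiberg's theorem \cite{Sne,KM}. In Theorem~\ref{t-hardy} we also use a construction of Hardy weights due to Hara \cite{Hara}. That interpolation of subspaces can fail at exceptional parameters is familiar from the abstract theory, see \cite{IK,Aud}.

Section~\ref{s-pre} introduces the critical exponents and collects some estimates. Section~\ref{s-int} contains the interpolation theorem. In Section~\ref{s-geo} we relate it to Hardy's inequality and give examples. Elliptic and parabolic regularity follow in Section~\ref{s-ell}.

\section{Notation, Preliminaries}\label{s-pre}

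Throughout, $d\ge2$, the set $\Omega\subset\R^d$ is open, and $D\subset\overline\Omega$ is closed. We write $v_A$ for the mean of $v$ over $A$ and put $\langle g\rangle_{t,A}:=((|g|^t)_A)^{1/t}$. By $M$ we denote the uncentered maximal operator over open axis-parallel cubes, and $M_tg:=(M|g|^t)^{1/t}$. A \emph{triple} consists of exponents $1<p_0<p<p_1<\infty$, and then $\theta$ is as in the introduction. Equality of spaces includes equivalence of norms.

\begin{definition}
Let $C^\infty_D(\Omega)$ consist of the restrictions to $\Omega$ of functions in $C_0^\infty(\R^d\setminus D)$. For $q\in{]1,\infty[}$, the space $X_q:=W^{1,q}_D(\Omega)$ is the closure of $C^\infty_D(\Omega)$ in $W^{1,q}(\Omega)$, with norm $\|u\|_{1,q}:=(\int_\Omega|u|^q+|\nabla u|^q)^{1/q}$. Its antidual is $W^{-1,q'}_D(\Omega)$. We put $\cL u:=(u,\nabla u)$.
\end{definition}

The following is assumed from now on, except in Example~\ref{x-rooms}.

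\begin{assu}\label{a-ext}
For every $q\in{]1,\infty[}$, each $u\in X_q$ is the restriction of some $v\in W^{1,q}(\R^d)$.
\end{assu}

By the open mapping theorem one can choose $v$ with $\|v\|_{W^{1,q}(\R^d)}\le C_q\|u\|_{1,q}$. An \emph{extension} will always be such a $v$, real if $u$ is real. In particular, Sobolev's inequality holds in $X_q$. Assumption~\ref{a-ext} is implied by \cite[Assumption~3.1]{HJKR}, and it holds in the geometric settings of \cite{HJKR,BBHT,Bec}. For $D=\partial\Omega$ it holds by extension by zero. It is not needed in the next two lemmas.

\begin{lemma}\label{l-elem}
Let $1<r\le q<\infty$, and let $f$ be Lipschitz on $\R^d$ with $f|_\Omega\in W^{1,q}(\Omega)$.
\begin{enumerate}
\item If $f$ vanishes on $D$, then $f|_\Omega\in X_q$.
\item If a bounded sequence in $X_q$ converges locally in measure, its limit lies in $X_q$. The real functions in $X_q$ form a lattice. For $0\le w_n\in X_q$ one has $\sup_nw_n\in X_q$ and $\|\sup_nw_n\|_{1,q}^q\le\sum_n\|w_n\|_{1,q}^q$, if this sum is finite. If $f\ge0$ and $0\le w\in X_q$, then $\min(f,w)\in X_q$.
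\item $X_q\cap W^{1,r}(\Omega)=X_q\cap X_r$, and $C^\infty_D(\Omega)$ is dense in this space.
\item The left hand sides of \eqref{R} and \eqref{C} embed continuously into $X_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho\in C_0^\infty(\R^d)$ equal $1$ near $0$, and put $\rho_n:=\rho(\cdot/n)$. In (i) we may assume $f\ge0$. The functions $\rho_n(f-\frac1n)^+$ have compact support off $D$, so they can be mollified, and they converge to $f$ in $W^{1,q}(\Omega)$. Part (ii) follows from (i) by approximation, since $X_q$ is weakly closed in the reflexive space $W^{1,q}(\Omega)$. For (iii), multiply by $\rho_n$ and use H\"older's inequality. Finally, $\cL$ maps both interpolation spaces boundedly into $L^p$, and their dense subspace $X_{p_0}\cap X_{p_1}$ lies in $X_p$ by (iii).
\end{proof}

\begin{lemma}\label{l-reit}
Let \eqref{R} or \eqref{C} hold for $(p_0,p,p_1)$, and let $p_0<r_0<p<r_1<p_1$. Then \eqref{C} holds for $(r_0,p,r_1)$, and the assumed identity holds for $(r_0,p,p_1)$.
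\end{lemma}

\begin{proof}
Let $Y_i$ be the interpolation space of $(X_{p_0},X_{p_1})$ which belongs to the exponent $r_i$, formed by the method in question. By reiteration (\cite[Thms.~3.5.3, 4.6.1, 4.7.2]{BL}, \cite{Cwi}), $X_p$ is the appropriate complex interpolation space of $(Y_0,Y_1)$. It is also the appropriate interpolation space of $(Y_0,X_{p_1})$ for the given method. Now use $Y_i\subset X_{r_i}$ and Lemma~\ref{l-elem}(iv).
\end{proof}

We come to the geometric condition. Let $\cD$ be the set of half-open dyadic cubes $Q$ of side length $\ell(Q)\le1$. For $\lambda>1$, let $\lambda Q$ be the open concentric cube of side length $\lambda\ell(Q)$.

\begin{definition}
For $q>1$, $P\in\cD$ and $\cC\subset\cD$ put $c_q(P):=|3P\cap\Omega|\,\ell(P)^{-q}$ and $c_q(\cC):=\sum_{P\in\cC}c_q(P)$. For $Q\in\cD$ define
\[
 h_q(Q):=\inf\Bigl\{c_q(\cC):\ \cC\subset\cD,\ D\cap Q\subset\bigcup\cC\subset Q\Bigr\},\qquad
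 \Theta_q(Q):=\ell(Q)^{q-d}h_q(Q).
\]
For odd $m$, let $\Theta_q(mQ)$ be the sum of $\Theta_q(Q')$ over the $m^d$ dyadic cubes $Q'$ of side length $\ell(Q)$ which make up $mQ$.
\end{definition}

Note that $0\le\Theta_q(Q)\le3^d$ and that $\Theta_q(Q)$ is nondecreasing in $q$.

\begin{definition}\label{d-crit}
An interval $[q_0,q_1]\subset{]1,\infty[}$ is a \emph{gap} if for every $a>0$ there is $b(a)>0$ such that, for all $Q\in\cD$,
\[
 \Theta_{q_0}(3Q)<b(a)\quad\Longrightarrow\quad\Theta_{q_1}(Q)<a .
\]
An exponent $p\in{]1,\infty[}$ is \emph{critical} if it is not an interior point of any gap.
\end{definition}

\begin{rem}\label{r-thick}
Call $\Omega$ \emph{thick at $D$} if $|B(x,r)\cap\Omega|\gtrsim r^d$ for $x\in D$ and $r\le1$. In this case
\[
 \Theta_q(Q)\approx\ell(Q)^{q-d}\,\cH^{d-q}_\infty(D\cap Q)\qquad(q<d),
\]
where $\cH^l_\infty$ is the $l$-dimensional Hausdorff content. Moreover $\Theta_q(Q)\approx1$ if $q\ge d$ and $Q$ meets $D$. So the critical exponents then depend on $D$ alone. The spaces $W^{1,q}_0(\Omega)$ always fall under this case, through the pair $(\R^d,\R^d\setminus\Omega)$.
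\end{rem}

For $P\in\cD$ we fix a function $\zeta_P:\R^d\to[0,1]$ which equals $1$ on $\frac32P$, vanishes outside $2P$, and has Lipschitz constant at most $4/\ell(P)$. We put $\psi_\cC:=\sup_{P\in\cC}\zeta_P$.

\begin{lemma}\label{l-cut}
Let $Q\in\cD$, $r:=\ell(Q)$ and $m\in\{3,5\}$. Let $\phi:\R^d\to[0,1]$ have Lipschitz constant at most $4/r$ and compact support in $mQ$. Let $\cC\subset\cD$ cover $D\cap mQ$ by cubes of side length at most $r$, with $c_q(\cC)\le\eps r^{d-q}$. Then $\phi(1-\psi_\cC)\in X_q$ and
\begin{equation}\label{e-cut}
 \Bigl|\Omega\cap\bigcup_{P\in\cC}3P\Bigr|\le\eps r^d,\qquad
 \|\phi\psi_\cC\|_{1,s}^s\lesssim\eps r^{d-s}\quad(1<s\le q).
\end{equation}
If $\Theta_q(mQ)<\eps$, there is a finite family $\cC$ which satisfies \eqref{e-cut} and for which $\phi(1-\psi_\cC)$ vanishes near $D$. We then call $\psi_\cC$ a \emph{$(q,\eps)$-cut-off} for $\phi$.
\end{lemma}

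\begin{proof}
We have $|\cL(\phi\psi_\cC)|\lesssim\sup_{P\in\cC}\ell(P)^{-1}1_{3P}$ almost everywhere, and $\ell(P)\le r\le1$. This gives \eqref{e-cut} for $\cC$ and all its subfamilies. Finitely many of the open cubes $\frac32P$ cover the compact set $D\cap\supp\phi$. Hence $\phi(1-\psi_{\cC'})$ vanishes near $D$ for all sufficiently large finite $\cC'\subset\cC$, and Lemma~\ref{l-elem} applies.
\end{proof}

Next we prove a Poincar\'e inequality of Maz'ya's type, compare \cite[Ch.~14]{Maz}. Because $c_q$ contains the measure of $\Omega$, it requires no trace condition on $v$ outside $\Omega$.

\begin{lemma}\label{l-poin}
Let $1<s<q$ and $Q\in\cD$. If $v\in W^{1,q}(3Q)$ vanishes on $\Omega\cap U\cap 3Q$ for some neighbourhood $U$ of $D$, then
\[
 \Theta_s(Q)^{1/q}\,|v_{3Q}|\lesssim\ell(Q)\,\langle\nabla v\rangle_{q,3Q}.
\]
\end{lemma}

\begin{proof}
We may assume $|v_{3Q}|=1$. Put $t:=\max(1,\frac{qd}{q+d})<q$ and $\alpha:=1-\frac sq$. For $x\in D\cap Q$ let $Q=P_0\supset P_1\supset\dots$ be the dyadic cubes in $Q$ which contain $x$. We claim that for some $k$
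\begin{equation}\label{e-sel}
 |3P_k\cap\Omega|\lesssim2^{k\alpha q}\,|P_k|\,\ell(P_k)^q\langle\nabla v\rangle_{t,3P_k}^q .
\end{equation}
Suppose first that $|v_{3P_k}|\ge\frac12$ for all $k$. For large $k$ we then have $|v-v_{3P_k}|\ge\frac12$ on $3P_k\cap\Omega$, and \eqref{e-sel} follows from the Sobolev--Poincar\'e inequality. Otherwise telescoping gives $1\lesssim\sum_k\ell(P_k)\langle\nabla v\rangle_{t,3P_k}$. So $\ell(P_k)\langle\nabla v\rangle_{t,3P_k}\gtrsim2^{-k\alpha}$ for some $k$, which again implies \eqref{e-sel}.

With $g:=M_t(1_{3Q}\nabla v)$, \eqref{e-sel} yields $c_s(P_k)\lesssim\ell(Q)^{q-s}\int_{P_k}g^q$. The maximal ones among the selected cubes are disjoint and cover $D\cap Q$. By the maximal theorem, $h_s(Q)\lesssim\ell(Q)^{q-s}\int_{3Q}|\nabla v|^q$.
\end{proof}

The next lemma is a variant of the measure density theorem of Haj\l asz, Koskela and Tuominen \cite{HKT}.

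\begin{lemma}\label{l-dens}
Let $1<s<d$. There is $\eta\in{]0,1[}$ with the following property. If $P_0\in\cD$, $x\in P_0\cap\Omega$ and $|3P_0\cap\Omega|<\eta|P_0|$, then there is $P\in\cD$ with
\[
 x\in P\subset P_0,\qquad|3P\cap\Omega|\ge\eta|P|,\qquad\Theta_s(5P)\ge\eta/2 .
\]
\end{lemma}

\begin{proof}
Since $\Omega$ is open, there is a largest dyadic cube $P$ with the first two properties. Put $r:=\ell(P)$. The parent $\hat P$ of $P$ lies in $P_0$, and $5P\subset3\hat P$. Thus $|5P\cap\Omega|<2^d\eta r^d$. Suppose $\Theta_s(5P)<\eta/2$. Take $\phi$ as in Lemma~\ref{l-cut} with $m=5$ and $\phi=1$ on $3P$, and let $\psi$ be an $(s,\eta/2)$-cut-off for $\phi$. Then $u:=\phi(1-\psi)\in X_s$ satisfies $\|u\|_{1,s}^s\lesssim\eta r^{d-s}$, and $u=1$ on a subset of $\Omega$ of measure at least $\eta r^d/2$. Sobolev's inequality gives $\eta^{1-s/d}\lesssim\eta$, which is false for small $\eta$.
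\end{proof}

\begin{lemma}\label{l-gap}
\begin{enumerate}
\item Compact subintervals of gaps are gaps, and so is the union of two gaps with a common point. A compact interval without critical exponents lies in the interior of a gap.
\item For $q>d$ there is $\kappa\in{]0,\frac18[}$ such that $\Theta_q(3Q)<\eps\le1$ implies
\[
 \bigl|\{x\in\tfrac32Q\cap\Omega:\ \dist(x,D)\le\kappa\ell(Q)\}\bigr|\le\eps|Q| .
\]
\item No exponent $p>d$ is critical.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first assertion follows from monotonicity in $q$. If $P$ is a child of $Q$, then $h_q(P)\le2^qh_q(Q)$: a cover of $D\cap Q$ either contains $Q$, and $c_q(P)\le2^qc_q(Q)$, or it contains a cover of $D\cap P$ by subcubes of $P$. Hence $\Theta_q(5P)\lesssim\Theta_q(3Q)$. Now let $[q_0,q_1]$ and $[q_1,q_2]$ be gaps, and let $\Theta_{q_0}(3Q)$ be small. For each child $P$ the quantities $\Theta_{q_0}(5P)$, $\Theta_{q_1}(3P)$ and $\Theta_{q_2}(P)$ are then small in turn. So is $\Theta_{q_2}(Q)$, because $h_q(Q)\le\sum_Ph_q(P)$. The last assertion follows by compactness.

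(ii) Let $r:=\ell(Q)$, let $\psi$ be a $(q,\eps)$-cut-off for $\zeta_Q$, and let $v$ be the continuous representative of an extension of $\zeta_Q(1-\psi)$. It vanishes on $D$ because $D\subset\overline\Omega$, and $\|\nabla v\|_q\lesssim r^{d/q-1}$. By Morrey's inequality, $|v(x)|\lesssim(\dist(x,D)/r)^{1-d/q}$. For small $\kappa$ we thus have $\psi>0$ on the set in question, and \eqref{e-cut} applies.

(iii) Let $d<q<q_1$ and $\Theta_q(3Q)<\eps\le1$. Cover $D\cap Q$ by those subcubes $P$ of side length $2^{-m}\ell(Q)$ which meet $D$, where $2^{1-m}\sqrt d\le\kappa$. Then (ii) gives $\Theta_{q_1}(Q)\le3^d2^{mq_1}\eps$. So $[q,q_1]$ is a gap.
\end{proof}

\section{Interpolation}\label{s-int}

We can now state the interpolation theorem.

\begin{theorem}\label{t-main}
Let Assumption~\ref{a-ext} be satisfied, and let $(p_0,p,p_1)$ be a triple.
\begin{enumerate}
\item If $[p,p_1]$ contains no critical exponent, then \eqref{R} and \eqref{C} hold.
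\item If \eqref{R} or \eqref{C} holds, then $p$ is not critical.
\end{enumerate}
In particular, either identity holds for all triples from an open interval $J\subset{]1,\infty[}$ if and only if $J$ contains no critical exponent.
\end{theorem}

\begin{corollary}\label{c-dual}
If $[p',p_0']$ contains no critical exponent, then
\[
 \bigl[W^{-1,p_0}_D(\Omega),W^{-1,p_1}_D(\Omega)\bigr]_\theta=W^{-1,p}_D(\Omega).
\]
\end{corollary}

\begin{proof}
Apply the duality theorem \cite[Cor.~4.5.2]{BL} to \eqref{C} for the triple $(p_1',p',p_0')$. The spaces are reflexive, and $C_D^\infty(\Omega)$ is dense in each of them.
\end{proof}

The two parts of Theorem~\ref{t-main} are proved in the next two subsections.

\subsection{Sufficiency}
The boundary condition enters through the following property.

\begin{definition}
Let $1<p<q<\infty$. The pair $(p,q)$ \emph{admits majorants} if for every real $u\in C^\infty_D(\Omega)$ there are functions $0\le w_j\in X_q$, $j\in\Z$, with
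\begin{equation}\label{e-maj}
 \sum_{j}\Bigl(2^{j(p-q)}\|w_j\|_{1,q}^q+2^{jp}\,\bigl|\{x\in\Omega:w_j<|u|\}\bigr|\Bigr)\lesssim\|u\|_{1,p}^p .
\end{equation}
\end{definition}

We shall often use that, for $0\le G\in L^p$ and $p_0<p<q$,
\begin{equation}\label{e-level}
 \sum_j\Bigl(2^{jp}|\{G>2^j\}|+2^{j(p-q)}\|\min(G,2^j)\|_q^q+2^{j(p-p_0)}\int_{\{G>2^j\}}G^{p_0}\Bigr)\lesssim\|G\|_p^p .
\end{equation}
For the resolvent estimates in Section~\ref{s-ell} we also need the equivalent norms $\|u\|_{q,\Lambda}:=\|(\Lambda u,\nabla u)\|_{L^q(\Omega)}$ with $\Lambda\ge1$.

\begin{lemma}\label{l-real}
If $(p,p_1)$ admits majorants, then \eqref{R} holds for every $p_0\in{]1,p[}$. It holds for the norms $\|\cdot\|_{q,\Lambda}$ with constants independent of $\Lambda\ge1$.
\end{lemma}

\begin{proof}
One embedding is Lemma~\ref{l-elem}(iv), whose proof works for $(\Lambda u,\nabla u)$. For the other it suffices, by density, to estimate the interpolation norm of $u^+$ for real $u\in C^\infty_D(\Omega)$. Let $v$ extend $u\in X_p$, and put
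\[
 N:=\|u\|_{p,\Lambda},\qquad G:=M(|v|+|\nabla v|)+\Lambda|v|1_\Omega,\qquad O_j:=\{G>2^j\}.
\]
Then $\|G\|_p\lesssim N$. Outside a null set we have $|v(x)-v(y)|\lesssim|x-y|(G(x)+G(y))$. Hence there is a function $v_j$ on $\R^d$ with Lipschitz constant $\lesssim2^j$ which equals $v$ almost everywhere outside $O_j$. The function $f_j:=\min(v_j^+,2^j/\Lambda)$ equals $u^+$ on $\Omega\setminus O_j$, and $\Lambda f_j+|\nabla f_j|\lesssim\min(G,2^j)$ on $\Omega$.

Put $g_j:=\min(f_j,w_j)$ and $b_j:=u^+-g_j$. By Lemma~\ref{l-elem}(ii) we have $g_j\in X_{p_1}$, and
\[
 \|g_j\|_{p_1,\Lambda}\lesssim\|\min(G,2^j)\|_{p_1}+\|w_j\|_{1,p_1}.
\]
The function $b_j$ vanishes outside $E_j:=(O_j\cap\Omega)\cup\{w_j<|u|\}$. By \eqref{e-maj} and \eqref{e-level},
\begin{equation}\label{e-good}
 \sum_j\bigl(2^{j(p-p_1)}\|g_j\|_{p_1,\Lambda}^{p_1}+2^{jp}|E_j|\bigr)\lesssim N^p .
\end{equation}
H\"older's inequality on $E_j$ gives
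\begin{multline*}
 2^{j(p-p_0)}\|b_j\|_{p_0,\Lambda}^{p_0}\lesssim2^{j(p-p_0)}\int_{O_j}G^{p_0}+2^{jp}|E_j|\\
 +\bigl(2^{jp}|E_j|\bigr)^{1-\frac{p_0}{p_1}}\bigl(2^{j(p-p_1)}\|g_j\|^{p_1}_{p_1,\Lambda}\bigr)^{\frac{p_0}{p_1}} .
\end{multline*}
So $b_j\in X_{p_0}$ by Lemma~\ref{l-elem}(iii). By \eqref{e-level} and \eqref{e-good}, the sum of these terms over $j$ is $\lesssim N^p$. Finally, the power theorem \cite[Thm.~3.11.6]{BL} states that the $p$-th power of the norm of $f$ in $(A_0,A_1)_{\theta,p}$ is equivalent to
\[
 \sum_j\inf_{f=b+g}\bigl(2^{j(p-p_0)}\|b\|_{A_0}^{p_0}+2^{j(p-p_1)}\|g\|_{A_1}^{p_1}\bigr). \qedhere
\]
\end{proof}

Now fix a gap $[q_0,q_1]$. Given $\delta>0$, call $Q\in\cD$ \emph{fat} if $\ell(Q)=1$ or $\Theta_{q_0}(21Q)\ge\delta$, and \emph{thin} otherwise. The next lemma is the only point in the construction of majorants where the gap is used.

\begin{lemma}\label{l-key}
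There is $\delta>0$ such that every thin cube $Q$ carries a function $0\le\chi_Q\in X_{q_1}$ with the following properties.
\begin{enumerate}
\item $\chi_Q$ vanishes outside $2Q$, and $\|\chi_Q\|_{1,q_1}^{q_1}\lesssim\ell(Q)^{d-q_1}$.
\item The set $\{x\in Q\cap\Omega:\chi_Q(x)<1\}$ is covered by disjoint fat subcubes of $Q$ whose total volume is at most $|Q|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $s\in{]1,\min(q_0,d)[}$, and take $\eta$ from Lemma~\ref{l-dens}. Let $\eps\in{]0,1[}$ be small, to be fixed in terms of $\eta$ and $d$. With $b$ from Definition~\ref{d-crit} put
\[
 \delta:=\min\bigl\{\eta/2,\ b(3^{-d}\eps),\ 4^{d-q_0}\,b(4^{-d}\eta/2)\bigr\}.
\]
Let $Q$ be thin and $r:=\ell(Q)$. Then $\Theta_{q_1}(3Q)<\eps$. So there is a cover $\cC_0$ of $D\cap3Q$ by dyadic cubes of side length at most $r$ with $c_{q_1}(\cC_0)\le\eps r^{d-q_1}$.

We first improve this cover. Call $P\in\cD$ \emph{full} if $h_{q_1}(P)\ge\frac12c_{q_1}(P)$. To pass from $\cC_n$ to $\cC_{n+1}$, keep the full cubes. Replace every other cube $P$ by a cover of $D\cap P$ by subcubes of total cost less than $\frac12c_{q_1}(P)$. The costs $c_{q_1}(\cC_n)$ do not increase, and the cubes in $\cC_n$ which are not full cost at most $2^{-n}c_{q_1}(\cC_0)$. Let $\cP$ be the family of all full cubes that occur, and put $\chi_Q:=\zeta_Q(1-\psi_\cP)$. By Lemma~\ref{l-cut}, the functions $\zeta_Q(1-\psi_{\cC_n})$ lie in $X_{q_1}$ and obey the bound in (i). They converge to $\chi_Q$ in measure on $\Omega$. This proves $\chi_Q\in X_{q_1}$ and (i). Moreover, $A:=\Omega\cap\bigcup_{P'\in\cP}3P'$ satisfies $|A|\le\eps|Q|$.

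Let $x\in Q\cap\Omega$ with $\chi_Q(x)<1$. Then $x\in2P'$ for some $P'\in\cP$. Let $P_0\subset Q$ be the dyadic cube of side length $\ell(P')/4$ which contains $x$. We have $3P_0\subset3P'\subset21P_0$. We claim that there is a fat cube $P$ with $x\in P\subset P_0$ and $|3P\cap\Omega|\ge\eta|P|$.

If $|3P_0\cap\Omega|<\eta|P_0|$, this follows from Lemma~\ref{l-dens} and $\Theta_s\le\Theta_{q_0}$. Otherwise, since $P'$ is full,
\[
 \Theta_{q_1}(P')\ge\frac{|3P'\cap\Omega|}{2|P'|}\ge4^{-d}\eta/2 .
\]
Hence $\Theta_{q_0}(21P_0)\ge4^{d-q_0}\Theta_{q_0}(3P')\ge\delta$, and we can take $P=P_0$.

In both cases $3P\cap\Omega\subset A$, so that $P\subset\{M1_A\ge3^{-d}\eta\}$. This set has measure at most $C(d)\eps|Q|/\eta$, which is at most $|Q|/2$ for small $\eps$. The maximal ones among the cubes $P$ give (ii).
\end{proof}

\begin{proposition}\label{p-maj}
If $[q_0,q_1]$ is a gap and $q_0<p<q_1$, then $(p,q_1)$ admits majorants.
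\end{proposition}

\begin{proof}
Fix $\delta$ as in Lemma~\ref{l-key}. All sufficiently small dyadic cubes around a point $x\in\Omega\setminus D$ are thin. So there is a smallest fat cube $Q(x)$ containing $x$, and we put $R(x):=\ell(Q(x))$.

\emph{Step 1.} For each $W\in\cD$ there is a family $\cS(W)$ of thin subcubes with $\sum_{Q\in\cS(W)}|Q|\le2|W|$ and
\begin{equation}\label{e-dist}
 \min(R(x),\ell(W))\le2\sup_{Q\in\cS(W)}\ell(Q)\chi_Q(x)\qquad(x\in W\cap\Omega\setminus D).
\end{equation}
Let $\cS_1$ consist of the maximal thin subcubes of $W$. Let $\cS_{n+1}$ consist of the maximal thin subcubes of the fat cubes which Lemma~\ref{l-key}(ii) assigns to the members of $\cS_n$. The total volume of $\cS_n$ is at most $2^{1-n}|W|$. Put $\cS(W):=\bigcup_n\cS_n$.

A point $x$ as in \eqref{e-dist} lies in some $Q_1\in\cS_1$. If $x\in Q_n\in\cS_n$ and $\chi_{Q_n}(x)<1$, then $x$ lies in a strictly smaller cube $Q_{n+1}\in\cS_{n+1}$. Each $Q_n$ either equals $W$ or has a fat parent, so $2\ell(Q_n)\ge\min(R(x),\ell(W))$. Therefore the process stops at a cube with $\chi_{Q_n}(x)=1$, and \eqref{e-dist} follows.

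\emph{Step 2.} Let $u\in C^\infty_D(\Omega)$ be real, let $v$ extend $u\in X_p$, and fix $t\in{]q_0,p[}$. Put
\[
 f:=|v|+|\nabla v|,\qquad a(P):=\langle f\rangle_{t,23P},\qquad O_j:=\{M_tf>2^j\}.
\]
For fat $Q$ we have $|v_{3Q}|\lesssim\ell(Q)a(Q)$. This is clear if $\ell(Q)=1$. Otherwise one of the cubes $Q'$ which make up $21Q$ has $\Theta_{q_0}(Q')\ge21^{-d}\delta$, and we apply Lemma~\ref{l-poin} to $Q'$ and Poincar\'e's inequality to $23Q$. Telescoping from $Q(x)$ down to $x$ now gives
\[
 |u(x)|\lesssim\sum_{P\in\cD:\ x\in P\subset Q(x)}\ell(P)a(P)\qquad(x\in\Omega\setminus D).
\]
Let $\mathcal W_j$ be the family of maximal cubes $W\in\cD$ with $a(W)>2^j$. These are disjoint, and $2W\subset O_j$. If the above sum has terms with $2^j<a(P)\le2^{j+1}$, then their cubes lie in the cube $W\in\mathcal W_j$ which contains $x$. These terms contribute at most $2^{j+2}\min(R(x),\ell(W))$. By \eqref{e-dist} there is thus a constant $C_0$ with
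\[
 |u|\le C_0\sum_j\tilde w_j\ \text{ on }\Omega,\qquad
 \tilde w_j:=2^j\sup\{\ell(Q)\chi_Q:\ W\in\mathcal W_j,\ Q\in\cS(W)\}.
\]
By Lemmas~\ref{l-elem}(ii) and~\ref{l-key}(i), $\tilde w_j$ lies in $X_{q_1}$, vanishes outside $O_j$, and satisfies $\|\tilde w_j\|_{1,q_1}\lesssim2^j|O_j|^{1/q_1}$.

Put $w_j:=C_0\sum_{i\le j}\tilde w_i$. Then $\{w_j<|u|\}\subset O_j$, and
\[
 2^{j(\frac p{q_1}-1)}\|w_j\|_{1,q_1}\lesssim\sum_{i\le j}2^{(i-j)(1-\frac p{q_1})}\bigl(2^{ip}|O_i|\bigr)^{1/q_1}.
\]
Young's inequality in $\ell^{q_1}(\Z)$, \eqref{e-level} and $\|M_tf\|_p\lesssim\|u\|_{1,p}$ give \eqref{e-maj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}(i)]
By Lemma~\ref{l-gap}(i) there is a gap $[q_0,q_1]$ with $q_0<p$ and $p_1<q_1$. Proposition~\ref{p-maj} and Lemma~\ref{l-real} give \eqref{R} for $(p_0,p,p_1)$, and also for $(r,p,q_1)$ with $1<r<p_0$. By Lemma~\ref{l-reit}, the latter implies \eqref{C} for $(p_0,p,p_1)$.
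\end{proof}

\begin{rem}\label{r-unif}
The constants in the reiteration theorems depend only on the exponents. So Theorem~\ref{t-main}(i) and Corollary~\ref{c-dual} hold for the norms $\|\cdot\|_{q,\Lambda}$ and their duals, uniformly in $\Lambda\ge1$.
\end{rem}

\subsection{Necessity}
For a Banach couple $\overline A$, let $\cF(\overline A)$ be Calder\'on's space of holomorphic functions on the strip $0<\re z<1$, see \cite[Sec.~4.1]{BL}. The following lemma isolates an argument known from proofs of Sneiberg's theorem, compare \cite{KM}.

\begin{lemma}\label{l-lift}
Let $T:\overline A\to\overline B$ be an operator of norm at most $K$ between Banach couples, and let $0<\alpha\le\tau\le1-\alpha$. Suppose that each $b\in[\overline B]_\tau$ has a preimage in $[\overline A]_\tau$ of norm at most $K\|b\|_{[\overline B]_\tau}$. Then there are $\gamma\in{]0,\alpha[}$ and $C$, depending only on $K$ and $\alpha$, such that for every $\Xi\in\cF(\overline B)$ there is a holomorphic $F:\{|z-\tau|<\gamma\}\to A_0+A_1$ with
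\[
 TF(z)=\Xi(z),\qquad\|F(z)\|_{[\overline A]_{\re z}}\le C\|\Xi\|_{\cF},\qquad\|F(\tau)\|_{[\overline A]_\tau}\le C\|\Xi(\tau)\|_{[\overline B]_\tau}.
\]
\end{lemma}

\begin{proof}
Put $\Xi_0:=\Xi$. Given $\Xi_n$, choose $F_n\in\cF(\overline A)$ with $TF_n(\tau)=\Xi_n(\tau)$ and $\|F_n\|_\cF\le2K\|\Xi_n(\tau)\|_{[\overline B]_\tau}$. Then $\Xi_{n+1}:=(\Xi_n-TF_n)/(z-\tau)$ lies in $\cF(\overline B)$, and $\|\Xi_{n+1}\|_\cF\le C_1\|\Xi_n\|_\cF$ with $C_1:=(1+2K^2)/\alpha$. Take $\gamma:=1/(2C_1)$ and $F(z):=\sum_n(z-\tau)^nF_n(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}(ii)]
By Lemmas~\ref{l-reit} and~\ref{l-gap}(iii) we may assume that \eqref{C} holds and that $p\le d$. In particular $p_0<d$. Define $q(\sigma)$ by $\frac1{q(\sigma)}=\frac{1-\sigma}{p_0}+\frac\sigma{p_1}$, and put $Y_\sigma:=[X_{p_0},X_{p_1}]_\sigma\subset X_{q(\sigma)}$.

\emph{Step 1: choice of exponents.} Let $Q\in\cD$ and $r:=\ell(Q)$. In this proof we multiply the norms of $X_q$ and $L^q$ by $r^{1-d/q}$, and give the dual spaces the dual norms. As $1/q(\sigma)$ is affine in $\sigma$, this is compatible with complex interpolation and leaves the constants in \eqref{C} unchanged. No constant below depends on $Q$.

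Consider the transpose
\[
 T:=\cL':\bigl(L^{p_0'}(\Omega)^{1+d},L^{p_1'}(\Omega)^{1+d}\bigr)\to(X_{p_0}',X_{p_1}').
\]
By duality, $[X_{p_0}',X_{p_1}']_\sigma=Y_\sigma'$. Since $Y_\theta=X_p$, the Hahn--Banach theorem shows that $T$ satisfies the hypothesis of Lemma~\ref{l-lift} at $\theta$. The conclusion of that lemma implies its hypothesis at all $\tau$ near $\theta$, with one constant. Hence there is $\gamma>0$ such that the conclusion holds, with radius $\gamma$, at $\tau:=\theta+\gamma/4$. Put
\[
 q_0:=q(\theta-\gamma/4),\qquad q:=q(\tau),
\]
and fix $q_1\in{]p,q[}$. Then $q_0<p<q_1$, and we show that $[q_0,q_1]$ is a gap.

\emph{Step 2: splitting a test function.} Assume $\Theta_{q_0}(3Q)<\eps\le1$, and let $\psi$ be a $(q_0,\eps)$-cut-off for $\zeta_Q$. Put
\[
 u:=\zeta_Q(1-\psi)\in X_{p_0}\cap X_{p_1},\qquad f:=\cL\zeta_Q,\qquad g:=\cL(\zeta_Q\psi).
\]
Then $\cL u=f-g$. In the rescaled norms, $\|f\|_{s}\lesssim1$ for $p_0\le s\le p_1$. By \eqref{e-cut}, $\|g\|_s\lesssim\eps^{1/q_0}$ for $p_0\le s\le q_0$. In particular $\|u\|_{X_{p_0}}\lesssim1$.

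Let $\xi\in X_{p_0}'\cap X_{p_1}'$, and let $N$ be the larger of its two norms. Apply Lemma~\ref{l-lift} at $\tau$ to $\Xi(z):=e^{(z-\tau)^2}\xi$. On the disc $|z-\tau|<\gamma$ we obtain the holomorphic function
\[
 \varphi(z):=\int_\Omega F(z)\cdot g=\int_\Omega F(z)\cdot f-e^{(z-\tau)^2}\langle\xi,u\rangle .
\]
The second expression gives $|\varphi|\lesssim N$ on the whole disc. The first gives $|\varphi(z)|\lesssim\eps^{1/q_0}N$ on the part where $\re z\le\tau-\gamma/2$. By the two-constants theorem, $|\varphi(\tau)|\lesssim\eps^\beta N$ for some $\beta=\beta(q_0)>0$. Evaluating at $\tau$ we find
\[
 |\langle\xi,u\rangle|\lesssim\|\xi\|_{Y_\tau'}+\eps^\beta\max\bigl(\|\xi\|_{X_{p_0}'},\|\xi\|_{X_{p_1}'}\bigr).
\]
The dual of $X_{p_0}+X_{p_1}$ is $X_{p_0}'\cap X_{p_1}'$. By the Hahn--Banach theorem, $u$ therefore lies in the closure of a fixed multiple of $B_{Y_\tau}+\eps^\beta B_{X_{p_0}}+\eps^\beta B_{X_{p_1}}$, where $B$ denotes unit balls. Absorbing the approximation error in the last two terms, we get
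\[
 u=u_0+u_1+u_2,\qquad\|u_0\|_{X_{p_0}}\lesssim\eps^\beta,\quad\|u_1\|_{X_q}\lesssim1,\quad\|u_2\|_{X_{p_1}}\lesssim1 .
\]

\emph{Step 3: estimating the content.} Undoing the scaling, Sobolev's inequality in $X_{p_0}$ gives $|\{|u_0|>\frac14\}|\lesssim\eps^{\beta p_0^*}r^d$, where $p_0^*=\frac{dp_0}{d-p_0}$. Approximate $u_1$ in $X_q$ and $u_2$ in $X_{p_1}$ closely by functions from $C^\infty_D(\Omega)$. Extend the two approximations and let $v$ be the sum of the extensions. Then $v$ vanishes on $\Omega$ near $D$, and $\int_{3Q}|\nabla v|^q\lesssim r^{d-q}$ because $q<p_1$. Since $u=1$ on $\frac32Q\cap\{\psi=0\}$, the set $E:=\{x\in\frac32Q\cap\Omega:|v|<\frac12\}$ satisfies
\[
 |E|\lesssim(\eps+\eps^{\beta p_0^*})r^d .
\]
Let $P\subset Q$ be dyadic with side length $\rho=2^{-m}r$, where $m\ge2$. Then $3P\subset\frac32Q$, and
\[
 h_{q_1}(P)\lesssim\rho^{-q_1}|3P\cap E|+\rho^{q-q_1}\int_{3P}|\nabla v|^q .
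\]
If $|v_{3P}|\ge\frac14$, this follows from Lemma~\ref{l-poin}. Otherwise $|v-v_{3P}|\ge\frac14$ on $3P\cap\Omega\setminus E$, and it follows from $h_{q_1}(P)\le c_{q_1}(P)$ and Poincar\'e's inequality. Summation over $P$ gives
\[
 \Theta_{q_1}(Q)\lesssim2^{mq_1}(\eps+\eps^{\beta p_0^*})+2^{-m(q-q_1)} .
\]
Choosing first $m$ large and then $\eps$ small makes the right hand side as small as we please.
\end{proof}

\section{Geometric conditions}\label{s-geo}

Theorem~\ref{t-main} does not decide the triples for which $p$ is not critical but $]p,p_1]$ contains a critical exponent. Here either outcome is possible, and Hardy inequalities tell which one occurs. We discuss them first and then turn to examples.

\subsection{Hardy inequalities}
For measurable $V:\Omega\to[0,\infty]$, let $H_V(q)\in[0,\infty]$ be the best constant in
\[
 \|Vu\|_{L^q(\Omega)}\le H_V(q)\|u\|_{1,q}\qquad(u\in C^\infty_D(\Omega)).
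\]
By Fatou's lemma this inequality extends to $X_q$. Put $d_D:=\min(1,\dist(\cdot,D))$. \emph{Hardy's inequality with exponent $q$} is the statement $H_{1/d_D}(q)<\infty$.

\begin{theorem}\label{t-hardy}
Let Assumption~\ref{a-ext} be satisfied, and let $(p_0,p,p_1)$ be a triple.
\begin{enumerate}
\item The identity \eqref{R} holds if and only if there is a constant $C$ with
\begin{equation}\label{e-H}
 H_V(p)\le C\,H_V(p_1)\qquad\text{for all }V.
\end{equation}
The identity \eqref{C} also implies \eqref{e-H}.
\item Hardy's inequality with exponent $p$ implies \eqref{R} and \eqref{C}. If $p_1>d$, it is equivalent to each of them.
\end{enumerate}
\end{theorem}

In particular, \eqref{R} does not depend on $p_0$. The proof uses the following equivalence. Step~1 of its proof adapts Hara's argument in \cite[Sec.~2]{Hara}.

\begin{lemma}\label{l-equiv}
Let $1<p<q<\infty$. Then $(p,q)$ admits majorants if and only if $H_V(p)\lesssim H_V(q)$ for all $V$.
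\end{lemma}

\begin{proof}
Let $(p,q)$ admit majorants, let $H_V(q)\le1$, and let $u\in C_D^\infty(\Omega)$ be real. Then
\[
 |\{V|u|>2^j\}|\le|\{w_j<|u|\}|+2^{-jq}\|w_j\|_{1,q}^q .
\]
Multiplying by $2^{jp}$ and summing gives $H_V(p)\lesssim1$.

For the converse we use Maz'ya's truncations. For $u\in C^\infty_D(\Omega)$ put
\[
 A_k:=\{|u|\ge2^k\},\qquad f_k:=\min\bigl(1,(2^{1-k}|u|-1)^+\bigr).
\]
Then $f_k=1$ on $A_k$, and for every $s>1$ we have $f_k\in X_s$ and
\begin{equation}\label{e-trunc}
 \sum_k2^{ks}\|f_k\|_{1,s}^s\lesssim\|u\|_{1,s}^s .
\end{equation}

\emph{Step 1.} Let $A\subset\Omega$ have finite measure. For measurable $f:\Omega\to[0,1]$ and $j\in\Z$, consider the functional
\[
 J^f_j(g):=\|g\|_{1,q}^q+2^{jq}\int_A\bigl((f-g)^+\bigr)^q
\]
on the real functions in $X_q$. It is continuous, coercive and strictly convex. So it has a unique minimizer $g^f_j$, which is nonnegative. Let $\Phi^f_j$ be the minimum, and put $z^f_j:=1_A(f-g^f_j)^+$. Testing consecutive problems with each other's minimizer gives
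\begin{equation}\label{e-tele}
 (1-2^{-q})\,2^{jq}\|z^f_j\|_q^q\le\Phi^f_j-\Phi^f_{j-1}\le2^{jq}\|z^f_{j-1}\|_q^q .
\end{equation}
By convexity of $y\mapsto(y^+)^q$ and $f\le1$, all real $a,b\in X_q$ satisfy
\[
 J^f_j(\min(a,b))+J^1_j(\max(a,b))\le J^f_j(a)+J^1_j(b).
\]
Taking $a=g^f_j$ and $b=g^1_j$, we get $g^f_j\le g^1_j$ from uniqueness. Hence $z^1_j\le z^f_j$ on $\{f=1\}$.

Define $V$ by $V^q:=\sum_j2^{jq}(z^1_j)^q$. If $f\in X_q$, then $\Phi^f_j\le\|f\|_{1,q}^q$. The first inequality in \eqref{e-tele} thus gives $\int_{\{f=1\}}V^q\le2\|f\|_{1,q}^q$. Together with \eqref{e-trunc} this shows $H_V(q)\lesssim1$, uniformly in $A$.

\emph{Step 2.} By hypothesis, $H_V(p)\lesssim1$. We have $\Phi^1_j\le2^{jq}|A|\to0$ as $j\to-\infty$. So the second inequality in \eqref{e-tele} yields
\[
 \sum_j2^{j(p-q)}\Phi^1_j\lesssim\int_A\sum_j2^{jp}(z^1_j)^q\lesssim\int_AV^p .
\]
In the last step we split the sum at $2^j=V(x)$ and used $z^1_j\le1$. Therefore
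\begin{equation}\label{e-cap}
 \sum_j2^{j(p-q)}\Phi^1_j\lesssim\|f\|_{1,p}^p\qquad\text{whenever }f\in X_p\text{ and }f=1\text{ on }A .
\end{equation}

\emph{Step 3.} Given $u$, let $g_{k,j}$ and $\Phi_{k,j}$ denote $g^1_j$ and $\Phi^1_j$ for $A=A_k$. Put $w_j:=\sup_k2^{k+2}g_{k,j-k}$. At a point where $2^k\le|u|<2^{k+1}$ and $w_j<|u|$, we have $g_{k,j-k}<\frac12$. Hence
\[
 \|w_j\|_{1,q}^q+2^{jq}|\{w_j<|u|\}|\lesssim\sum_k2^{kq}\Phi_{k,j-k}.
\]
Multiply by $2^{j(p-q)}$ and sum over $j$. By \eqref{e-cap} and \eqref{e-trunc}, the result is $\lesssim\sum_k2^{kp}\|f_k\|_{1,p}^p\lesssim\|u\|_{1,p}^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-hardy}]
(i) Lemmas~\ref{l-equiv} and~\ref{l-real} show that \eqref{e-H} implies \eqref{R}. Conversely, let \eqref{R} or \eqref{C} hold. By Theorem~\ref{t-main}(ii), $p$ is not critical. By Proposition~\ref{p-maj} there is then $q\in{]p_0,p[}$ such that $(q,p)$ admits majorants. So $H_V(q)\lesssim H_V(p)$. By Lemma~\ref{l-reit}, the assumed identity also holds for $(q,p,p_1)$. Interpolating the operator $u\mapsto Vu$ gives, for some $\sigma\in{]0,1[}$,
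\[
 H_V(p)\lesssim H_V(q)^{1-\sigma}H_V(p_1)^\sigma\lesssim H_V(p)^{1-\sigma}H_V(p_1)^\sigma .
\]
For bounded $V$ all these numbers are finite, and \eqref{e-H} follows. Monotone convergence gives the general case.

(ii) Assume Hardy's inequality with exponent $p$. Take $u$, $G$ and $v_j$ as in the proof of Lemma~\ref{l-real}, with $\Lambda=1$. Put
\[
 \tilde G:=G+|u|/d_D,\qquad w_j:=\min(|v_j|,2^jd_D),
\]
with the quotient read as $0$ on $D$. On $\Omega$ we have $w_j=|u|$ wherever $\tilde G\le2^j$, and $|\cL w_j|\lesssim\min(\tilde G,2^j)$. By Lemma~\ref{l-elem}(i) and \eqref{e-level}, $(p,q)$ admits majorants for every $q>p$. Lemmas~\ref{l-real} and~\ref{l-reit} give \eqref{R} and \eqref{C}.

For the converse let $d<t<p_1$. An extension $v\in W^{1,p_1}(\R^d)$ of $u\in C_D^\infty(\Omega)$ is continuous and vanishes on $D$. Morrey's inequality gives $|v|\lesssim\dist(\cdot,D)M_t(\nabla v)$. Hence $H_{1/d_D}(p_1)<\infty$, and we apply \eqref{e-H}.
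\end{proof}

\subsection{The whole scale, and examples}
The next result gives the exact replacement for the $(d-1)$-set hypothesis in \cite[Thm.~3.3]{HJKR}. Condition (iv) is an inner boundary density condition of the kind studied by Lehrb\"ack \cite{Leh}, and the step from (iv) to (iii) is the usual pointwise Hardy inequality.

\begin{corollary}\label{c-all}
Under Assumption~\ref{a-ext} the following are equivalent.
\begin{enumerate}
\item \eqref{R} and \eqref{C} hold for all triples.
\item There is no critical exponent.
\item Hardy's inequality holds for every exponent in $]1,\infty[$.
\end{enumerate}
If the extensions in Assumption~\ref{a-ext} can be taken in $W^{1,q}_D(\R^d)$, these are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item There are $K\ge1$ and, for every $l\in{]0,d-1[}$, a constant $c_l>0$ such that
\[
 \cH^l_\infty\bigl(D\cap B(x,Kr)\bigr)\ge c_lr^l\qquad\text{for all }x\in\Omega\text{ with }r:=\dist(x,D)\le1/K .
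\]
\end{enumerate}
\end{corollary}

\begin{proof}
The first three statements are equivalent by Theorems~\ref{t-main} and~\ref{t-hardy}(ii).

Assume (ii). Fix $q>d$, take $\kappa$ from Lemma~\ref{l-gap}(ii), and put $K:=12\sqrt d/\kappa$. Let $x\in\Omega$ and $0<r=\dist(x,D)\le1/K$. Let $P$ and $Q$ be the dyadic cubes containing $x$ with
\[
 \frac r{8\sqrt d}<\ell(P)\le\frac r{4\sqrt d},\qquad\frac{2r}\kappa\le\ell(Q)<\frac{4r}\kappa .
\]
The closure of $5P$ misses $D$, so Lemma~\ref{l-dens} shows $|3P\cap\Omega|\ge\eta|P|$. Moreover $3P\subset\frac32Q$, and $\dist(\cdot,D)\le\kappa\ell(Q)$ on $3P$. Lemma~\ref{l-gap}(ii) therefore gives $\Theta_q(3Q)\gtrsim1$. As $[d-l,q]$ is a gap, $\Theta_{d-l}(5Q)\gtrsim1$. Since $c_{d-l}(P')\le3^d\ell(P')^l$ for all $P'\in\cD$, and $\overline{5Q}\subset B(x,Kr)$, we obtain (iv).

Assume (iv). Given $p$, choose $1<s<t<p$ with $s<d$, and let $v\in C_0^\infty(\R^d\setminus D)$. For $x$ and $r>0$ as in (iv), let $Q\ni x$ be dyadic with $Kr\le\ell(Q)<2Kr$. Formed for the pair $(\R^d,D)$, the quantity $\Theta_s(3Q)$ is bounded below. Lemma~\ref{l-poin} for this pair and telescoping give $|v(x)|\lesssim rM_t(\nabla v)(x)$. Hence $\|v/d_D\|_{L^p(\Omega)}\lesssim\|v\|_{W^{1,p}(\R^d)}$. This extends to $W^{1,p}_D(\R^d)$ by density, and (iii) follows.
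\end{proof}

\begin{exmp}\label{x-lset}
Let $\Omega$ be thick at $D$. Suppose $\cH^l_\infty(D\cap B(x,r))\gtrsim r^l$ for $x\in D$, $r\le1$ and some $l>0$. Then $\Theta_q(3Q)\gtrsim1$ whenever $Q$ meets $D$ and $q\ge d-l$. So no exponent above $d-l$ is critical. Conversely, by Remark~\ref{r-thick}, such a bound holds for some $l>0$ if $d$ is not critical.

If $D\neq\emptyset$ is an $l$-set, that is, $\cH^l(D\cap B(x,r))\approx r^l$ for $x\in D$ and $r\le1$, then in addition $\Theta_q=0$ for $q<d-l$. Thus $d-l$ is the only critical exponent if $l<d-1$, and there is none if $l\ge d-1$.
\end{exmp}

\begin{exmp}\label{x-cube}
Let $\Omega={]0,1[}^d$, $t_n:=2^{-n^2}$ and
\[
 D:=\Bigl(\{0\}\cup\bigcup_{n\ge1}[t_n,2t_n]\Bigr)\times[0,1]^{d-2}\times\{0\}.
\]
Let $Q_n:={[0,2^{-n}t_n[}^d$ and $q_0<2<q_1$. The set $D\cap3Q_n$ lies within distance $2t_{n+1}$ of a $(d-2)$-dimensional edge of $\Omega$. So $\Theta_{q_0}(3Q_n)\lesssim2^{-n(2-q_0)}\to0$. Since $D$ contains this edge, $\Theta_{q_1}(Q_n)\gtrsim1$. Hence $2$ is critical.
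\end{exmp}

\begin{exmp}\label{x-grid}
Let $\Omega=\R^d$ and $D=\bigcup_{n\ge1}D_n$. Here $D_n$ is the union of the closed balls of radius $e^{-n}$ around the points of $\frac1n\Z^d\cap([0,1]^d+10ne_1)$. Let $q_0<q_1<d$, let $Q$ meet $D_n$, and write $\ell(Q)=Le^{-n}$. Then
\[
 \Theta_{q_0}(3Q)\gtrsim\min(1,L^{q_0-d}),\qquad\Theta_{q_1}(Q)\lesssim L^{q_1-d}+n^de^{-n(d-q_1)} .
\]
If $\Theta_{q_0}(3Q)\to0$, then $L\to\infty$. Since $L\le e^n$, also $n\to\infty$, and so $\Theta_{q_1}(Q)\to0$. Thus no exponent below $d$ is critical.

Now let $p<d$. Take a bump function of unit size around $D_n$ and cut it off near each ball. This gives $u_n\in X_p$ with $\|u_n\|_{1,p}\lesssim1$ and $\|u_n/d_D\|_p\gtrsim n$. So Hardy's inequality fails. The $p$-capacity density of $D$ is not bounded below either, since $D_n$ has $p$-capacity $\lesssim n^de^{-n(d-p)}$.

By Theorem~\ref{t-hardy}, \eqref{R} and \eqref{C} fail here whenever $p<d<p_1$. For $D=\{0\}$, in contrast, they hold for these triples by the classical Hardy inequality, although $d$ is critical.
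\end{exmp}

\begin{exmp}\label{x-rooms}
Theorem~\ref{t-main} is false without Assumption~\ref{a-ext}. Let $d=2$, $x_n:=2^{-n}$ and $r_n:=4^{-n}$. For $n\ge1$ attach to the square ${]0,1[}\times{]-1,0[}$ the passage ${]x_n,x_n+r_n^3[}\times[0,r_n]$ and the room ${]x_n,x_n+r_n[}\times{]r_n,2r_n[}$. Let $\Omega$ be the union and $D=\emptyset$. There is no critical exponent.

Let $m_n(u)$ be the mean of $u$ over the $n$-th room, and let $p_0<2<p_1\le4$. Then
\[
 |m_n(u)|\le r_n^{-2/p_0}\|u\|_{1,p_0},\qquad|m_n(u)|\lesssim r_n^{1-4/p_1}\|u\|_{1,p_1}.
\]
The second bound follows from Morrey's inequality in the square and in the room, and integration along the passage. If \eqref{C} held with $p=2$, we would get $|m_n(u)|\lesssim r_n^{-1+\theta(1-2/p_1)}\|u\|_{1,2}$. But consider the function which is $1$ in the $n$-th room, affine in its passage and $0$ elsewhere. It has $m_n(u)=1$ and $\|u\|_{1,2}\approx r_n$, a contradiction. By Lemma~\ref{l-reit}, neither identity holds for any triple with $p=2$.
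\end{exmp}

\section{Elliptic and parabolic regularity}\label{s-ell}

As in \cite{HJKR}, interpolation leads to regularity through Sneiberg's theorem. The converse implication shows that nothing is lost on this route.

\subsection{Isomorphism property for elliptic operators}

\begin{assu}\label{a-coeff}
The function $\mu:\Omega\to\C^{d\times d}$ is measurable, and there are $0<\mu_\bullet\le\mu^\bullet$ such that $|\mu|\le\mu^\bullet$ and $\re(\mu\xi\cdot\overline\xi)\ge\mu_\bullet|\xi|^2$ almost everywhere, for all $\xi\in\C^d$.
\end{assu}

Define $\cA:=-\nabla\cdot\mu\nabla+1:W^{1,p}_D(\Omega)\to W^{-1,p}_D(\Omega)$ by
\[
 \langle\cA u,w\rangle:=\int_\Omega\mu\nabla u\cdot\nabla\overline w+u\overline w .
\]
For $p=2$ it is invertible by the Lax--Milgram lemma. We call $\cA$ a \emph{$p$-isomorphism} if it is a topological isomorphism for the exponent $p$ whose inverse agrees with the Lax--Milgram inverse on $W^{-1,p}_D(\Omega)\cap W^{-1,2}_D(\Omega)$. For bounded $\Omega$ this agreement is automatic.

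We use Sneiberg's theorem \cite{Sne} in the quantitative form of \cite[Thm.~A.1]{ABES}.

\begin{proposition}\label{p-snei}
Let $T:\overline A\to\overline B$ have norm at most $K$. Suppose that $T:[\overline A]_{1/2}\to[\overline B]_{1/2}$ has an inverse of norm at most $K$. Then there are $\gamma>0$ and $C$, depending only on $K$, such that for $|\sigma-\frac12|<\gamma$ the operator $T:[\overline A]_\sigma\to[\overline B]_\sigma$ has an inverse of norm at most $C$. The two inverses agree on $[\overline B]_\sigma\cap[\overline B]_{1/2}$.
\end{proposition}

\begin{theorem}\label{t-ell}
Under Assumption~\ref{a-ext} the following are equivalent.
\begin{enumerate}
\item The exponent $2$ is not critical.
\item For all $\mu_\bullet,\mu^\bullet$ there is an open interval $J\ni2$ such that $\cA$ is a $p$-isomorphism for all $p\in J$ and all $\mu$ as in Assumption~\ref{a-coeff}.
\item The operator $-\Delta+1$ is a $p$-isomorphism for one $p\ne2$.
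\item For one $\mu$ as in Assumption~\ref{a-coeff} and some $p_0<2<p_1$, the operator $\cA$ is a $p_0$-isomorphism and a $p_1$-isomorphism.
\end{enumerate}
If $d=2$, these are also equivalent to Hardy's inequality with exponent $2$.
\end{theorem}

\begin{proof}
Assume (i). We prove (ii) for $\cA+\lambda$ with $\re\lambda\ge0$, since this is needed below. The critical exponents form a closed set, so some interval $[q,q']$ with $q<2$ contains none. Put $\Lambda:=(1+|\lambda|)^{1/2}$. Give $X_s$ the norm $\|\cdot\|_{s,\Lambda}$ and $W^{-1,s'}_D(\Omega)$ the dual norm. Then
\[
 \cA+\lambda:(X_q,X_{q'})\to\bigl(W^{-1,q}_D(\Omega),W^{-1,q'}_D(\Omega)\bigr)
\]
is bounded in terms of $\mu^\bullet$. The values of $\int_\Omega\mu\nabla u\cdot\nabla\overline u$ lie in a sector around $[0,\infty[$ of half-angle less than $\pi/2$, determined by $\mu_\bullet$ and $\mu^\bullet$. Hence $|\langle(\cA+\lambda)u,u\rangle|\gtrsim\|u\|_{2,\Lambda}^2$. So $\cA+\lambda$ is invertible for the exponent $2$, uniformly in $\lambda$ and $\mu$.

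Theorem~\ref{t-main}(i), Corollary~\ref{c-dual} and Remark~\ref{r-unif} identify the complex interpolation spaces of both couples, uniformly in $\Lambda$. Proposition~\ref{p-snei} gives an open interval $J\ni2$, independent of $\lambda$ and $\mu$, on which $\cA+\lambda$ is a $p$-isomorphism. As $\|\cdot\|_{1,s}\lesssim\|\cdot\|_{s,\Lambda}$, we obtain in the original norms
\begin{equation}\label{e-res}
 \|(\cA+\lambda)^{-1}f\|_{1,p}\le C_p\|f\|_{W^{-1,p}_D(\Omega)}\qquad(p\in J,\ \re\lambda\ge0).
\end{equation}

Clearly (ii) implies (iii). By duality, (iii) also holds for $p'$, which gives (iv).

Assume (iv). For $F=(F_0,\vec F)$ let $\Pi F$ be the image under $\cA^{-1}$ of the functional $w\mapsto\int_\Omega F_0\overline w+\mu\vec F\cdot\nabla\overline w$. This defines consistent bounded operators $L^{p_i}(\Omega)^{1+d}\to X_{p_i}$ for $i=0,1$. By interpolation, $\Pi$ maps $L^2(\Omega)^{1+d}$ boundedly into the space $[X_{p_0},X_{p_1}]_\theta$ which belongs to $p=2$. Since $\Pi\cL u=u$ for $u\in C^\infty_D(\Omega)$, \eqref{C} holds for $(p_0,2,p_1)$. Theorem~\ref{t-main}(ii) gives (i).

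If $d=2$, every triple with $p=2$ has $p_1>d$. So the last assertion follows from Theorems~\ref{t-main} and~\ref{t-hardy}(ii).
\end{proof}

\begin{rem}
\begin{enumerate}
\item In Example~\ref{x-cube} the operator $-\Delta+1$ is an isomorphism only for $p=2$. In Example~\ref{x-grid} with $d\ge3$, Gr\"oger's theorem holds for all coefficients. For $l$-sets as in Example~\ref{x-lset} it holds precisely if $l\ne d-2$.
\item For the planar Dirichlet problem, the necessity in Theorem~\ref{t-ell} is close to the known relations between boundary H\"older estimates, capacity density and Hardy's inequality \cite{Anc,Aik}. Example~\ref{x-grid} shows that the situation is different for $d\ge3$.
\end{enumerate}
\end{rem}

\subsection{Analytic semigroups}
The next result extends \cite{GR} and \cite[Thm.~5.10]{HJKR}. It needs neither Lipschitz charts nor thickness of $\Omega$.

\begin{theorem}\label{t-par}
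Let Assumptions~\ref{a-ext} and~\ref{a-coeff} be satisfied, and suppose that $2$ is not critical. Then there is an open interval $J\ni2$ such that, for $p\in J$,
\[
 \|(-\nabla\cdot\mu\nabla+1+\lambda)^{-1}\|_{W^{-1,p}_D(\Omega)\to W^{-1,p}_D(\Omega)}\le\frac{C_p}{1+|\lambda|}\qquad(\re\lambda\ge0).
\]
In particular, $\nabla\cdot\mu\nabla$ with domain $W^{1,p}_D(\Omega)$ generates an analytic semigroup on $W^{-1,p}_D(\Omega)$. The interval $J$ and the constants $C_p$ depend on $\mu$ only through $\mu_\bullet$ and $\mu^\bullet$.
\end{theorem}

\begin{proof}
Let $u=(\cA+\lambda)^{-1}f$. By \eqref{e-res}, both $u$ and $\lambda u=f-\cA u$ are bounded in $W^{-1,p}_D(\Omega)$ by a multiple of the norm of $f$. This is the resolvent estimate. The domain is dense because $X_{p'}$ is reflexive and no nonzero element of it annihilates $C_D^\infty(\Omega)$.
\end{proof}

\section{Concluding remarks}

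\begin{rem}
\begin{enumerate}
\item Interpolation commutes with finite products. So the proof of the implication from (i) to (ii) in Theorem~\ref{t-ell}, with $\lambda=0$, also applies to coercive systems with bounded coefficients on $\prod_iW^{1,p}_{D_i}(\Omega)$, as considered in \cite[Sec.~6]{HJKR}. It suffices that each pair $(\Omega,D_i)$ satisfies Assumption~\ref{a-ext} and does not have $2$ as a critical exponent.
\item One endpoint case remains open for the complex method. Suppose that $p_1\le d$ and that $]p,p_1]$ contains a critical exponent. Then \eqref{e-H} is necessary for \eqref{C}. By Lemma~\ref{l-reit} it implies \eqref{C} for all triples $(p_0,p,q)$ with $q<p_1$. We do not know whether it implies \eqref{C} for $q=p_1$.
\item If Assumption~\ref{a-ext} fails, the Neumann boundary can create further obstructions, as in Example~\ref{x-rooms}. We have not characterized these.
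\end{enumerate}
\end{rem}

\end{document}
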